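\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bet}{Bet}
\DeclareMathOperator{\Excl}{Excl}

\title{Comparing Large Data Sets Across All Decision Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two data sets can be informative about the same state in different ways. How much payoff can be lost by using one in place of the other, and which decision problems reveal the loss? With two states, hypothesis tests reveal it. We show that with any finite number of states, two elementary families suffice once a little data is added: \emph{bets} on a single state, and \emph{exclusions}, in which one must name a false state. If $n$ i.i.d.\ finite-valued signals that identify the state come within $\tau$ of an arbitrary experiment on these problems, then $n+O(\sqrt{n\log n})$ signals come within $\tau$ of it on every decision problem. Order $\sqrt n$ extra signals can be necessary. The same construction determines the exact exponential rate of the worst-case payoff loss (Le Cam's deficiency) between two large data sets, at all but countably many ratios of their sizes. It also extends the R\'enyi characterization of large-sample Blackwell dominance to dependent data, including hidden Markov data. As an application, we find the rate of the loss from not knowing the sources of one's signals, for any finite state and signal spaces, with independent or persistent sources.
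\end{abstract}

\section{Introduction}

A platform can store raw reviews, with the identity of each reviewer, or a larger number of anonymous ratings. An analyst can buy a long, serially correlated record or a short, independent one. Such choices are usually made before anyone knows which decisions the data will serve. They call for a comparison that holds across all decision problems.

\citet{ILMTX} ask how much more data a \emph{source-blind} learner needs to be as effective as a \emph{source-aware} learner, who knows which signaling scheme produced each signal. Their main result concerns two states, two signals and independent sources. Going further meets two gaps in the general theory. The known characterizations of large-sample Blackwell dominance assume independent observations. Also, exact dominance often fails at every sample size, and these characterizations do not say by how much. We address the underlying question:

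\begin{quote}
\emph{How much payoff can be lost, in the worst decision problem, by using one large data set in place of another?}
\end{quote}

This loss is the deficiency of \citet{LeCam}. With two states, it is determined by two-action problems \citep{Blackwell,T70}. With three or more, one must consider convex functions of a multidimensional posterior, and the extremal convex functions are dense among all of them \citep{Johansen}.

Our main result, Theorem~\ref{thm:main}, shows that a small amount of extra data removes this difficulty. Let $P^n$ consist of $n$ i.i.d.\ draws from a finite signaling scheme that identifies the state. Write $\delta$ for the worst-case loss over all decision problems, and $\delta_0$ for the worst-case loss over bets and exclusions. Then, for all large $n$,
\[
\delta\big(P^{\,n+\lceil C\sqrt{n\log n}\rceil},\,Q\big)\ \le\ \delta_0(P^n,Q)\qquad\text{for every experiment }Q.
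\]
Neither $C$ nor the threshold on $n$ depends on $Q$. The amount of extra data is optimal up to the factor $\sqrt{\log n}$. For dependent data satisfying a mixing condition, any fixed percentage of extra data suffices.

The construction behind this result also lets us compute the loss. If $rn$ observations of $P$ replace $n$ observations of $Q$, the loss is $e^{-n(E(r)+o(1))}$, where $E(r)$ has an explicit formula in multivariate R\'enyi divergence rates (Theorems~\ref{thm:profile} and~\ref{thm:formula}). This holds wherever the monotone function $E$ is left-continuous, for independent or mixing data. For finite alphabets, the ratio at which $E$ becomes infinite is the threshold for exact Blackwell dominance (Corollary~\ref{cor:exact}).

Finally, we return to information sources. The formula applies to every distribution of sources whose average identifies the state. In the binary setting of \citet{ILMTX}, no amount of blind data Blackwell dominates aware data in the worst case. We compute the exact rate of the loss instead, and their constant turns out to be the point where this rate changes regime. When sources are persistent, the amount of blind data required can be arbitrarily large even for a fixed pair of noisy sources.

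\paragraph{Related Work.}
\citet{MPST} characterize large-sample Blackwell dominance for two states by R\'enyi divergences. \citet{FFHT} extend this to finitely many states, \citet{VTH} to certain patterns of differing supports, and \citet{Haapasalo} to general signal spaces with bounded likelihood ratios. These results concern exact dominance between i.i.d.\ samples. The many-state proofs use separation theorems for preordered semirings, and so rely on both experiments being tensor powers. We construct the garbling directly, which allows errors, dependence and an arbitrary target. One ingredient, inverting a nearly diagonal matrix of test errors, also appears in \citet[Lemma~12]{FFHT}.

\citet{T81} finds the exponential rate of the deficiency of i.i.d.\ samples relative to full information. \citet{MS} find the corresponding rate in a fixed decision problem. For two states and i.i.d.\ data, \citet{LCRTK} find conversion rates with exponentially small errors, using the reduction to hypothesis tests. To our knowledge, the rate between two general experiments with three or more states was not known, even for i.i.d.\ data.

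\citet{PS} develop a large deviation principle for experiments and an analogue of Le Cam's minimax theorem. Our \emph{profiles} play the role of their rate functions, and Theorem~\ref{thm:profile} is the corresponding comparison theorem. \citet{MNW} compute the error exponent of a fixed exclusion problem. Proposition~\ref{prop:mixing} adapts the block argument of \citet{Lanford}, and its second part parallels a differentiability result of \citet{Heurteaux}. Trading a small increase in resources for a simpler comparison is in the spirit of \citet{BK}.

\paragraph{Paper Organization.}
Section~\ref{sec:model} gives the model and Section~\ref{sec:background} the background. Section~\ref{sec:main} states the main result. Section~\ref{sec:rate} computes the rate of the loss, and Section~\ref{sec:sources} applies it to information sources. Section~\ref{sec:conclusion} concludes. Appendix~\ref{sec:limits} discusses limitations, and Appendix~\ref{sec:proofs} contains all proofs.

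\section{Model and Preliminaries}\label{sec:model}

\subsection{Signaling Schemes and Data}

The state lies in $\Theta=\{0,\dots,k-1\}$, with $k\ge2$. An \emph{experiment}, or signaling scheme, is a tuple $P=(P_\theta)$ of probability measures on a signal space. We write $p_\theta$ for densities with respect to a common measure, and $P(G)=(P_\theta(G))_\theta$ for an event $G$. Inequalities and minima ($\wedge$) of vectors are coordinatewise, $\one$ is the all-ones vector, and $0\cdot\infty=0$. Kullback--Leibler divergence is $D(\cdot\|\cdot)$.

A \emph{data sequence} is a sequence of experiments $(P^n)_{n\ge1}$. It is \emph{discrete} if the signal spaces are finite and every positive signal probability is at least $e^{-O(n)}$.

\begin{definition}
A data sequence is \emph{mixing} if each $P^n_\theta$ is the law of the first $n$ terms of a stationary process on a standard Borel alphabet, and there is a constant $K$ such that
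\begin{equation}\label{eq:mixing}
K^{-1}p_\theta^m(w)\,p_\theta^n(w')\ \le\ p_\theta^{m+n}(ww')\ \le\ K\,p_\theta^m(w)\,p_\theta^n(w')
\end{equation}
for all words $w,w'$ of lengths $m,n$. The densities are taken with respect to powers of $\lambda=\frac1k\sum_\theta P^1_\theta$.

The data are \emph{identifying} if the $k$ processes have distinct laws. They are \emph{light-tailed} if, for all $\theta\ne j$, either $D(P^1_\theta\|P^1_j)=\infty$ or some R\'enyi divergence of $P^1_\theta$ from $P^1_j$ of order above one is finite.
\end{definition}

All i.i.d.\ data are mixing. So are stationary hidden Markov processes with finitely many hidden states and positive transition probabilities. Finite alphabets are always light-tailed, as are Gaussian signals. Supports may differ across states.

\subsection{Source-Aware and Source-Blind Data}

Following \citet{ILMTX}, let $\Pi$ be a distribution over signaling schemes with a common finite signal space. In each period a source $\pi\sim\Pi$ is drawn independently of the state and emits a signal. The aware data $A$ record sources and signals. The blind data $B$ record only signals.

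In their model, sources are independent across periods. We also allow \emph{persistent} sources, which follow a stationary Markov chain with positive transition probabilities on a finite set of schemes. In both cases $A$ and $B$ are mixing.

\section{Background: Deficiency and R\'enyi Divergences}\label{sec:background}

A decision problem consists of a prior, finitely many actions, and payoffs in $[0,1]$. The \emph{deficiency} $\delta(P,Q)$ is the supremum, over decision problems, of the optimal expected payoff under $Q$ minus that under $P$. We write $P\succeq Q$ (\emph{Blackwell dominance}) if $Q$ is a garbling of $P$. If some garbling of $P$ is within total variation distance $\tau$ of $Q$ in every state, then $\delta(P,Q)\le\tau$, since the decision maker can garble first and then act as she would under $Q$.

For $\alpha\in\R^k$ let $|\alpha|=\sum_j\alpha_j$. As in \citet{FFHT}, the relevant orders of R\'enyi divergence lie in the cones
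\[
\cA_+=\{\alpha\ge0:|\alpha|>0\},\qquad \cA_\theta=\{\alpha:|\alpha|>0,\ \alpha_j\le0\text{ for }j\ne\theta\}.
\]
For mixing data and $\alpha$ in one of these cones with $|\alpha|=1$, put
\[
Z_n(\alpha)=\int\prod_{j\in\supp\alpha}(p_j^n)^{\alpha_j},\qquad h_P(\alpha)=\lim_{n\to\infty}-\frac1n\log Z_n(\alpha)\in[-\infty,\infty].
\]
The integral is over signals where every density with a positive exponent is positive, and a negative power of zero is $\infty$. The limit exists by \eqref{eq:mixing} and subadditivity. For i.i.d.\ data it is $-\log Z_1(\alpha)$. Extend $h_P$ by $h_P(t\alpha)=t\,h_P(\alpha)$ for $t>0$. It is nonnegative on $\cA_+$ and nonpositive on each $\cA_\theta$. Up to normalization, $|h_P(\alpha)|$ is the multivariate R\'enyi divergence rate.

\section{Bets and Exclusions Are Enough}\label{sec:main}

\begin{definition}
Fix weights $w\in[0,1]^k$. A \emph{bet} on $\theta$ may be declined or accepted. If accepted, it gains $w_\theta$ in state $\theta$ and loses $w_j$ in each other state $j$. In an \emph{exclusion} from a nonempty $J\subseteq\Theta$, the decision maker names some $j\in J$ and loses $w_j$ if $j$ is the true state. Summed over states, the optimal gain and loss are
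\[
\Bet_P=\int\Big(w_\theta p_\theta-\sum_{j\ne\theta}w_jp_j\Big)_+,\qquad \Excl_P=\int\min_{j\in J}w_jp_j .
\]
Let $\delta_0(P,Q)$ be the supremum of $(\Bet_Q-\Bet_P)/(2k)$ and $(\Excl_P-\Excl_Q)/k$ over all such problems.
\end{definition}

The factors correspond to a uniform prior and payoffs rescaled to $[0,1]$, so $0\le\delta_0\le\delta$. Our main result reverses the second inequality.

\begin{theorem}\label{thm:main}
Let $P$ be identifying data. In each case below there is an $n_0$ such that the inequality holds for all $n\ge n_0$ and \emph{all} experiments $Q$.
\begin{enumerate}
\item[(a)] If $P$ is i.i.d.\ on a finite alphabet, then for a constant $C$ depending only on $P$,
\[\delta\big(P^{\,n+\lceil C\sqrt{n\log n}\rceil},Q\big)\le\delta_0(P^n,Q).\]
\item[(b)] If $P$ is mixing on a finite alphabet and $s>1$, then $\delta(P^{\lceil sn\rceil},Q)\le\delta_0(P^n,Q)$.
\item[(c)] If $P$ is mixing and light-tailed, $s>1$ and $L>0$, then $\delta(P^{\lceil sn\rceil},Q)\le\max\{\delta_0(P^n,Q),e^{-Ln}\}$.
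\end{enumerate}
In (a) and (b), if $\delta_0(P^n,Q)=0$, then the enlarged sample Blackwell dominates $Q$.
\end{theorem}

To see why these two families appear, consider what a garbling must do. It must dispose of each confusing signal of $P$ without overshooting the probabilities of $Q$ in any state. Exclusions show that $Q$ has room for such signals. It must also produce each convincing signal of $Q$ often enough. Bets show that $P$ supplies the necessary evidence. Extra data provides enough slack to do all of this at once, and the typical signals absorb the remainder.

Some extra data is necessary.

\begin{proposition}\label{prop:lower}
There are identifying i.i.d.\ data $P$ with three states and four signals, a constant $c>0$, and three-signal experiments $Q_n$ such that, for all large $n$, $\delta_0(P^n,Q_n)=0$ but $P^{\,n+\lfloor c\sqrt n\rfloor}\not\succeq Q_n$.
\end{proposition}

\section{The Exact Rate of Payoff Loss}\label{sec:rate}

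\subsection{Profiles}

We summarize a data sequence by the rates at which its different kinds of evidence occur. At index $n$, the \emph{exponent} of a nonnegative number or vector $v$ is $-\frac1n\log v$.

\begin{definition}
A point $x\in[0,\infty]^k$ is \emph{attained} by $(P^n)$ if there are $[0,1]$-valued functions $f_n$ and probability measures $\nu_n$ with $f_n\,dP^n_\theta=g_{n,\theta}\,d\nu_n$, where the exponent of $g_{n,\theta}$ converges uniformly to $x_\theta$ for each $\theta$. We call $(f_n,\nu_n,g_n)$ a \emph{witness}. If every point attained along a subsequence is attained along the whole sequence, the set $S_P$ of these points is the \emph{profile} of $P$.

A profile is \emph{regular} if it is convex and, for each $\theta$, it contains exactly one point $d^\theta$ with $d^\theta_\theta=0$, and $d^\theta_j>0$ for $j\ne\theta$.
\end{definition}

Thus $x\in S_P$ describes a randomized event with nearly constant likelihood ratios and probability about $e^{-nx_\theta}$ in state $\theta$. The point $d^\theta$ describes the typical evidence in state $\theta$. A profile is closed, by a diagonal argument. It contains $x+c\one$ whenever it contains $x$ and $c\ge0$, by scaling $f_n$. For i.i.d.\ data with a common finite support, the method of types gives
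\begin{equation}\label{eq:types}
S_P=\big\{(D(\mu\|P^1_\theta)+c)_\theta:\ \mu\text{ a distribution on that support},\ c\in[0,\infty]\big\}.
\end{equation}

\begin{proposition}\label{prop:mixing}
Mixing data have a convex profile, and on each of the cones $\cA_+$ and $\cA_\theta$,
\begin{equation}\label{eq:support}
h_P(\alpha)=\inf\{\ip\alpha x:\ x\in S_P,\ x_j<\infty\text{ whenever }\alpha_j>0\}.
\end{equation}
If the data are also identifying and light-tailed, the profile is regular.
\end{proposition}

\begin{definition}
A profile $S$ \emph{covers} a profile $S'$ at level $E\in(0,\infty]$ if:
\begin{enumerate}
\item[(A)] for each $x\in S$ there is $y\in S'$ with $y\wedge E\le x$;
\item[(B)] for each $y\in S'$ and $\theta$ there is $x\in S$ with $y\wedge E\le x$ and $y_\theta\wedge E=x_\theta$.
\end{enumerate}
\end{definition}

These are the large-deviation forms of the comparisons on exclusions and on bets. Truncation at $E$ ignores probabilities below $e^{-nE}$. Let $E(r)$ be the supremum of the levels at which $rS_P$ covers $S_Q$, or zero if there are none.

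\begin{theorem}\label{thm:profile}
Let $P$ have a regular profile, let $Q$ have any profile, and let $m_n/n\to r\in(0,\infty)$. Then
\[
\sup_{r'<r}E(r')\ \le\ \liminf_{n\to\infty}-\frac1n\log\delta(P^{m_n},Q^n)\ \le\ \limsup_{n\to\infty}-\frac1n\log\delta(P^{m_n},Q^n)\ \le\ E(r).
\]
In particular, $E$ is nondecreasing, and the limit equals $E(r)$ for all but countably many $r$. If $P$ and $Q$ are discrete and $E(r')=\infty$ for some $r'<r$, then $P^{m_n}\succeq Q^n$ for all large $n$.
\end{theorem}

\subsection{The Formula in R\'enyi Divergences}

\begin{theorem}\label{thm:formula}
For mixing data $P$ and $Q$, we have $E(r)=\min\{E_+(r),\min_\theta E_\theta(r)\}$, where
\begin{align*}
E_+(r)&=\inf_{\alpha\in\cA_+:\ rh_P(\alpha)<h_Q(\alpha)}\ \ \sup_{t,\gamma}\ \big[r\,h_P(\gamma+t\alpha)-t\,h_Q(\alpha)\big],\\
E_\theta(r)&=\inf_{\alpha\in\cA_\theta:\ h_Q(\alpha)<rh_P(\alpha)}\ \ \sup_{t,\gamma:\ \gamma+t\alpha\in\cA_\theta}\big[h_Q(\gamma+t\alpha)-t\,r\,h_P(\alpha)\big].
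\end{align*}
Here $t\ge0$, $\gamma$ ranges over probability vectors with $\supp\gamma\subseteq\supp\alpha$, and $\inf\emptyset=\infty$.
\end{theorem}

Each order $\alpha$ at which $Q$ has the larger divergence contributes a finite exponent, and the smallest one determines the loss. When $Q$ reveals the state, $E(1)$ is the least Chernoff information between two states, as in \citet{T81}. When no order contributes, we obtain exact dominance.

\begin{corollary}\label{cor:exact}
Let $P$ and $Q$ be mixing data on finite alphabets, with $P$ identifying, and let
\[
r^*=\inf\Big\{r>0:\ r\,|h_P(\alpha)|\ge|h_Q(\alpha)|\text{ for all }\alpha\in\cA_+\cup\textstyle\bigcup_\theta\cA_\theta\Big\}.
\]
Then $P^{\lceil rn\rceil}\succeq Q^n$ holds for all large $n$ if $r>r^*$, and fails for all large $n$ if $r<r^*$.
\end{corollary}

For i.i.d.\ data, $1/r^*$ is the dominance ratio studied by \citet{MPST} and \citet{Haapasalo}. For Markov chains with positive transition matrices $T_j$ and $|\alpha|=1$, $h_P(\alpha)$ is minus the logarithm of the Perron eigenvalue of the matrix $\big(\prod_jT_j(a,b)^{\alpha_j}\big)_{a,b}$.

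\section{A Special Case: The Value of Knowing the Source}\label{sec:sources}

Take $P=B$ and $Q=A$. Whenever the blind data are identifying, Theorems~\ref{thm:profile} and~\ref{thm:formula} give the rate of the blind learner's worst-case loss. No further restriction on the sources is needed. With independent sources and $|\alpha|=1$, the inputs are
\[
h_A(\alpha)=-\log\mathbb E_{\pi\sim\Pi}\sum_\omega\prod_j\pi(\omega\mid j)^{\alpha_j},\qquad
h_B(\alpha)=-\log\sum_\omega\prod_j\big(\mathbb E_{\pi\sim\Pi}\,\pi(\omega\mid j)\big)^{\alpha_j}.
\]

\subsection{Independent Binary Sources}

With two states and two signals, write a scheme as $(p_{00},p_{11})$, the probabilities that the signal matches the state. \citet{ILMTX} assume \emph{no fake data}: $p_{00}+p_{11}\ge1$ for every source. Suppose that the mean scheme has full support and $p_{00}+p_{11}=1+\varepsilon$, with $\varepsilon>0$. Their Theorem~7.3 says that $A^n\succeq B^m$ is possible only if $m/n$ is at most
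\[r_\varepsilon=\frac{2\log(1-\varepsilon)}{\log(1-\varepsilon^2)}.\]
Their introduction interprets this as $B^m\succeq A^n$ for $m=O(n/\varepsilon)$. That reverse comparison can fail for every $m$. If some sources reveal the state, the aware learner is sometimes certain of it, while the blind learner never is. The following result quantifies what additional blind data does achieve.

\begin{proposition}\label{prop:binary}
Fix a mean scheme as above and $r>0$. Taking the supremum over no-fake-data distributions $\Pi$ with this mean, $\sup_\Pi\delta(B^{\lceil rn\rceil},A^n)=e^{-n(E(r)+o(1))}$, where
\[
E(r)=\min\Big\{r\max_\theta D(\mu\|B^1_\theta):\ \mu\in\Delta(\{0,1\}),\ \ r\min_\theta D(\mu\|B^1_\theta)\le\log\frac1{1-\varepsilon}\Big\}.
\]
\end{proposition}

For the symmetric mean, the unconstrained minimizer is the uniform $\mu$, which is feasible exactly when $r\le r_\varepsilon$. Up to $r_\varepsilon$, therefore, the blind learner's loss has the same exponent as it would against someone who knows the state. Beyond $r_\varepsilon$, the exponent is strictly larger. With $r=\rho/\varepsilon$ and $\varepsilon\to0$, a quadratic expansion of $D$ gives
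\[
\frac{E(r)}{\varepsilon}\ \longrightarrow\ \begin{cases}\rho/2,&\rho\le2,\\ (\sqrt{2\rho}-1)^2,&\rho\ge2.\end{cases}
\]

\subsection{Persistent Sources}

A long run from one biased source can imitate a different state. The aware learner can correct for this, but the blind learner cannot.

\begin{proposition}\label{prop:persistent}
Let the two sources be $(3/4,1/2)$ and $(1/2,3/4)$, and let the source switch with probability $\sigma\in(0,1)$ in each period. The threshold $r^*$ for blind data to dominate aware data is finite, and
\[r^*\ge\frac{1}{30\,|\log(1-\sigma)|}.\]
\end{proposition}

Here $\Pi$ is fixed, $\varepsilon=1/4$, and all likelihood ratios of a single signal are at most two. Still, $r^*\to\infty$ as $\sigma\to0$.

\section{Conclusion}\label{sec:conclusion}

Up to a small amount of extra data, comparing a large sample with any other experiment reduces to comparing them on bets and exclusions. The reduction gives the exponential rate of Le Cam's deficiency with many states and the threshold for Blackwell dominance with dependent data. For information sources, it shows that the value of provenance depends on how sources recur over time as well as on how they are distributed.

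\appendix

\section{Challenges in Extending the Results}\label{sec:limits}

We do not close the gap between $\sqrt n$ and $\sqrt{n\log n}$. The logarithm comes from pigeonhole steps that lose a polynomial factor in $n$.

We also do not determine the rate at a jump of $E$. For example, if $P=Q$ is i.i.d.\ with full support on a finite alphabet, then $E(1)=\infty$ while $E$ is bounded on $r<1$.

Finally, our bounds use a fixed number of states and a single kind of typical evidence for $P$ in each state. The latter generally fails if one source is drawn once and kept forever. Such data can play the role of $Q$ in Theorems~\ref{thm:main} and~\ref{thm:profile}, but not that of $P$.

\section{Omitted Proofs}\label{sec:proofs}

\subsection{Constructing a Garbling}

This subsection involves no asymptotics. For a finite experiment, $p_a\in\R_+^k$ denotes the vector of probabilities of signal $a$. We designate $k$ signals, one for each state, as \emph{reservoirs}, and call the others \emph{rare}.

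\begin{lemma}\label{lem:garble}
Let $P'$ be a finite experiment whose reservoirs have linearly independent vectors. Suppose that:
\begin{enumerate}
\item[(i)] there are probability measures $\nu_a$ with $\sum_{a\text{ rare}}p_a(j)\nu_a\le Q_j/2$ for all $j$;
\item[(ii)] whenever $q_\theta(\xi)>0$, there is a measurably chosen signal $a=a(\xi,\theta)$ with $p_a(\theta)>0$ and $p_a(j)/p_a(\theta)\le q_j(\xi)/(2k\,q_\theta(\xi))$ for all $j\ne\theta$;
\item[(iii)] $\sum_\theta Q_\theta\{\xi:a(\xi,\theta)=a\}/p_a(\theta)\le1$ for each rare $a$, where $0/0=0$.
\end{enumerate}
Then $P'\succeq Q$.
\end{lemma}

\begin{proof}
Choose $u_a\in[0,1]$ for each rare $a$. By (i), the density $\rho_j$ of $Q_j-\sum_au_ap_a(j)\nu_a$ lies in $[q_j/2,q_j]$. At each $\xi$, let $J=\{\theta:q_\theta(\xi)>0\}$ and consider the system
\[
\sum_{\theta\in J}c_\theta\,q_\theta(\xi)\,\frac{p_{a(\xi,\theta)}(j)}{p_{a(\xi,\theta)}(\theta)}=\rho_j(\xi),\qquad j\in\Theta .
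\]
For $j\notin J$ both sides vanish, by (ii). Dividing the other equations by $q_j(\xi)$ gives $c=\rho/q-Hc$, where $H\ge0$ has row sums below $1/2$. The right side is a contraction of $[0,1]^J$ into itself. Its fixed point $c(\xi)$ is measurable in $\xi$ and affine in $u$.

Let $\phi_a$ be the measure with density $\sum_{\theta:a(\xi,\theta)=a}c_\theta(\xi)q_\theta(\xi)/p_a(\theta)$. For rare $a$, its mass $\|\phi_a\|$ is at most one by (iii). The affine map $u\mapsto(1-\|\phi_a\|)_{a\text{ rare}}$ thus sends a cube into itself, and has a fixed point.

At this fixed point, put $\kappa_a=\phi_a+u_a\nu_a$ for rare signals and $\kappa_a=\phi_a$ for reservoirs. Then $\sum_ap_a(j)\kappa_a=Q_j$ for all $j$, and $\|\kappa_a\|=1$ for rare $a$. Comparing total masses gives $\sum_{a\text{ reservoir}}(\|\kappa_a\|-1)p_a=0$. By linear independence, every $\kappa_a$ is a probability measure, so $\kappa$ is a garbling.
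\end{proof}

Now let the signal space of an experiment $P$ be partitioned into finitely many \emph{cells}. A \emph{piece} is a measurable subset of a cell. The next two definitions separate what we need from $Q$ and what we need from the extra data.

\begin{definition}
For $M\ge1$ and $\tau\in[0,1]$, $P$ \emph{$(M,\tau)$-matches} $Q$ if:
\begin{enumerate}
\item[(M1)] for each cell $C$ there is a probability measure $\nu$ with $P_j(C)\,\nu\le M(Q_j+\tau\nu)$ for all $j$;
\item[(M2)] for each $\theta$ and event $G$ with $Q_\theta(G)>0$, there is a piece $H$ with
\[P_\theta(H)\ge\frac{Q_\theta(G)}M,\qquad \frac{P_j(H)}{P_\theta(H)}\le M\,\frac{Q_j(G)+\tau}{Q_\theta(G)}\quad(j\ne\theta).\]
\end{enumerate}
\end{definition}

\begin{definition}
A finite experiment $P'$ \emph{improves on} $P$ with margin $W$ and floor $\zeta\ge0$ if:
\begin{enumerate}
\item[(I0)] its reservoirs have linearly independent vectors, and reservoir $\theta$ has $Wp(j)\le p(\theta)$ for $j\ne\theta$;
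\item[(I1)] for each rare $a$ there is a cell $C$ with $Wp_a\le P(C)+\zeta\one$;
\item[(I2)] for each $\theta$ and piece $H$ with $P_\theta(H)>0$, there is a signal $a$, which either is reservoir $\theta$ or has $p_a(\theta)\ge WP_\theta(H)$, such that
\[W\,\frac{p_a(j)}{p_a(\theta)}\le\frac{P_j(H)+\zeta}{P_\theta(H)}\quad(j\ne\theta).\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:simulate}
Suppose that $P$ $(M,\tau)$-matches $Q$. Let $P'$ have $N$ signals, and put $T=N+k(N+1)^{k-1}$. If $P'$ improves on $P$ with margin $W\ge16kMT$ and floor $\zeta\le\tau$, then $\delta(P',Q)\le\tau$. If $\tau=0$, then $P'\succeq Q$.
\end{lemma}

\begin{proof}
For rare $a$, take the cell from (I1) and the corresponding measure $\nu_a$ from (M1). Then
\begin{equation}\label{eq:dump}
p_a(j)\nu_a\le(2M/W)(Q_j+\tau\nu_a).
\end{equation}
Take densities with respect to a measure that dominates all $Q_j$ and $\nu_a$. For each $\theta$, partition $\{q_\theta>0\}$ into \emph{$\theta$-groups} according to which of the inequalities
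\begin{equation}\label{eq:group}
\frac{p_a(j)}{p_a(\theta)}\le\frac{q_j(\xi)}{4k\,q_\theta(\xi)}\qquad(j\ne\theta,\ p_a(\theta)>0)
\end{equation}
hold. There are at most $(N+1)^{k-1}$ such groups. Discard the null ones. Define
\[
\Lambda=\frac\tau T\Big(\sum_{a\text{ rare}}\nu_a+\sum_\theta\sum_{\theta\text{-groups }G}Q_\theta(\cdot\mid G)\Big),\qquad Q'_j=\frac{Q_j+\Lambda}{1+\|\Lambda\|}.
\]
Since $\|\Lambda\|\le\tau$, each $Q'_j$ is within total variation distance $\tau$ of $Q_j$. It suffices to verify the conditions of Lemma~\ref{lem:garble} for $Q'$. Summing \eqref{eq:dump} gives $\sum_ap_a(j)\nu_a\le(4MT/W)Q'_j$, which implies (i).

For a $\theta$-group $G$, take the piece from (M2) and then the signal $a=a(G,\theta)$ from (I2). For $j\ne\theta$,
\[
\frac{p_a(j)}{p_a(\theta)}\le\frac{2M}W\cdot\frac{Q_j(G)+\tau}{Q_\theta(G)}\le\frac{\max\{Q_j(G),\tau/T\}}{4k\,Q_\theta(G)}.
\]
If the maximum is $Q_j(G)$, then \eqref{eq:group} holds somewhere in $G$, and hence throughout $G$. Otherwise we use that the density $l$ of $\Lambda$ satisfies $l/q_\theta\ge\tau/(TQ_\theta(G))$ on $G$. In both cases $p_a(j)/p_a(\theta)\le(q_j+l)/(4kq_\theta)$ on $G$.

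At points $\xi\in G$ with $q_\theta>l$, set $a(\xi,\theta)=a(G,\theta)$. There $q'_j/q'_\theta\ge(q_j+l)/(2q_\theta)$, so (ii) holds. At the remaining points with $q'_\theta>0$ we have $q'_j/q'_\theta\ge1/2$, and reservoir $\theta$ satisfies (ii) by (I0). Finally, a group assigned to a rare $a$ contributes at most $2Q_\theta(G)/p_a(\theta)\le2M/W$ to the sum in (iii). There are at most $T$ groups, so (iii) holds.
\end{proof}

Call the cells \emph{$\zeta$-fine} if there is a dominating measure such that, for every cell $C$ and state $j$, either $P_j(C)\le\zeta$ or $p_j$ varies by at most a factor of two on $C$.

\begin{lemma}\label{lem:simple}
Let $P$ have at most $N$ cells, which are $\zeta$-fine, and let $\max\{\zeta,\delta_0(P,Q)\}\le\tau\le1$. If $\tau=0$, assume that $P$ has finitely many signals. Then $P$ $(16k^2N,\tau)$-matches $Q$.
\end{lemma}

\begin{proof}
For (M1), let $J=\{j:P_j(C)>4k\tau\}$. States outside $J$ satisfy (M1) for every $\nu$, so suppose that $J\ne\emptyset$. Put $v=\min_{j\in J}P_j(C)$ and consider exclusion from $J$ with $w_j=v/P_j(C)$. Integrating over $C$ and using fineness gives $\Excl_P\ge v/2$. Hence $\Excl_Q\ge v/2-k\tau\ge v/4$. The probability measure $\nu$ with density proportional to $\min_{j\in J}w_jq_j$ then satisfies $P_j(C)\nu\le4Q_j$ for $j\in J$.

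For (M2), if $Q_\theta(G)\le8k\tau$, the most likely cell in state $\theta$ works. Otherwise, let $v>0$ satisfy $8k\tau\le v\le Q_\theta(G)$, and consider the bet on $\theta$ with
\[
w_\theta=\frac v{Q_\theta(G)},\qquad w_j=\frac v{2k(Q_j(G)+v)}\quad(j\ne\theta).
\]
Accepting on $G$ shows that $\Bet_Q\ge v/2$, so $\Bet_P\ge v/2-2k\tau\ge v/4$. Hence some piece $H$ on which the integrand of $\Bet_P$ is positive has $w_\theta P_\theta(H)\ge v/(4N)$. It satisfies
\[
P_\theta(H)\ge\frac{Q_\theta(G)}{4N},\qquad\frac{P_j(H)}{P_\theta(H)}\le\frac{w_\theta}{w_j}=2k\,\frac{Q_j(G)+v}{Q_\theta(G)}.
\]
If $\tau>0$, take $v=8k\tau$. If $\tau=0$, let $v\to0$ and use that there are finitely many pieces.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

Replace each sample by its empirical distribution, which is a sufficient statistic, and make each empirical distribution a cell. These cells are $0$-fine and polynomially many. Put $\ell=\lceil C\sqrt{n\log n}\rceil$ and $m=n+\ell$. By Lemmas~\ref{lem:simulate} and~\ref{lem:simple}, it suffices to prove the following claim. If $W$ is a fixed power of $n$, then for large $C$ and $n$, some garbling of $P^m$ improves on $P^n$ with margin $W$ and floor zero, and has only $k$ more signals than there are empirical distributions of size $m$.

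Write $P_\theta=P^1_\theta$ and $D_\theta(\mu)=D(\mu\|P_\theta)$. Implied constants below depend only on $P$. An empirical distribution $\mu$ of size $n$ has probability between $n^{-O(1)}e^{-nD_\theta(\mu)}$ and $e^{-nD_\theta(\mu)}$. Any distribution can be rounded to an empirical one, without enlarging its support, with error at most $1/n$ per letter. Rounding changes each finite $nD_j(\mu)$ by $O(\log n)$.

Let $b=C_0\log n$. Call $\mu$ \emph{$\theta$-heavy} if $nD_\theta(\mu)\le b$. By Pinsker's inequality, such a $\mu$ is within $\sqrt{2b/n}$ of $P_\theta$. For large $n$, it therefore has the same support as $P_\theta$ and is heavy for no other state.

The garbling reports the empirical distribution of the $m$ samples, except that a $\theta$-heavy one is replaced by the symbol $\theta$ with probability $1-e^{-b/2}$. These symbols are the reservoirs. For large $C_0$, reservoir $\theta$ has probability tending to one in state $\theta$. The reservoir vectors thus tend to the standard basis and are linearly independent.

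If $D_\theta(\mu)<\infty$, put $\mu^\circ=(1-\sigma)\mu+\sigma P_\theta$ with $\sigma=\min\{1,b/(nD_\theta(\mu))\}$. Convexity and Pinsker's inequality give
\begin{equation}\label{eq:move}
nD_\theta(\mu^\circ)\le(nD_\theta(\mu)-b)_+,\qquad n\|\mu^\circ-\mu\|_1\le\sqrt{2nb}.
\end{equation}
We show that each required inequality holds with one of the two margins
\[
W_1=e^{b/2}n^{-O(1)},\qquad W_2=\exp\big(c\ell-O(\sqrt{nb})\big).
\]
Here $c>0$ is chosen so small that $D_\theta(\mu)<c$ implies both $\mu\ge P_\theta/2$ and $D_j(\mu)\ge c$ for $j\ne\theta$. Taking first $C_0$ and then $C$ large makes both margins exceed $W$.

\emph{Condition (I1).} Let $\mu$ be a rare signal. If all $D_j(\mu)\ge c$, round $\mu$ to size $n$. This multiplies each positive probability by at least $W_2$. Otherwise $D_\theta(\mu)<c$ for some $\theta$, and we round $\mu^\circ$ to size $n$. In state $\theta$ this gains a factor $W_1$: by \eqref{eq:move} if $\mu$ is not heavy, and by the factor $e^{-b/2}$ if it is. For $j\ne\theta$ with $D_j(\mu)<\infty$, the function $D_j$ is uniformly Lipschitz on the segment from $\mu$ to $P_\theta$. So \eqref{eq:move} and $D_j(\mu)\ge c$ give a gain of $W_2$.

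\emph{Conditions (I2) and (I0).} Let $\mu$ have size $n$ and $D_\theta(\mu)<\infty$. If $\mu$ is $\theta$-heavy, use reservoir $\theta$. Otherwise use the rare signal obtained by rounding $(n\mu^\circ+\ell P_\theta)/m$ to size $m$. By convexity and \eqref{eq:move}, its probability in state $\theta$ is at least $W_1$ times that of $\mu$, even if it carries the factor $e^{-b/2}$.

In both cases, every empirical distribution $\mu'$ that can produce the chosen signal has the support of $P_\theta$, and
\[\|m\mu'-n\mu-\ell P_\theta\|_1=O(\sqrt{nb}).\]
If $D_j(P_\theta)=\infty$, the signal is therefore impossible in state $j$. Otherwise, the log-likelihood ratio of $\theta$ against $j$ is linear in the counts, and at $m\mu'$ it exceeds its value at $n\mu$ by at least $\ell D_j(P_\theta)-O(\sqrt{nb})$. This gives (I2) with margin $W_2$. On reservoir $\theta$, the same log-likelihood ratio is at least $cm-O(\sqrt{nb})$, which gives (I0). \qed

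\subsection{Proof of Theorem~\ref{thm:main}(b) and (c)}

From now on we use the following cells for $P^n$. Let $\bar P$ be the measure with density $\max_jp_j^n$, which has mass at most $k$. Put $u_\theta=dP^n_\theta/d\bar P$, so that $\max_\theta u_\theta=1$. Split $[0,1]$ into the intervals $(2^{-i-1},2^{-i}]$, for $0\le i<n^2$, and the \emph{bottom} interval $[0,2^{-n^2}]$. A cell specifies the interval of each $u_\theta$.

There are at most $(n^2+1)^k$ cells. For any fixed $L$ and large $n$, they are $e^{-Ln}$-fine. For discrete data and large $n$, they are $0$-fine. A \emph{limit exponent} is a limit of exponents along a subsequence.

\begin{lemma}\label{lem:cells}
Let $P$ have profile $S$.
\begin{enumerate}
\item[(a)] Every limit exponent of $P^n(H_n)$, for pieces $H_n$, lies in $S$.
\item[(b)] If $x\in S$ and $\min_jx_j<\infty$, there are cells $C_n$ all of whose limit exponents have the form $x-c\one$ with $0\le c\le\min_jx_j$.
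\end{enumerate}
\end{lemma}

\begin{proof}
(a) Null pieces give $\infty\one\in S$. Otherwise use the witness $f_n=1_{H_n}$, $\nu_n=\bar P(\cdot\mid H_n)$ and $g_{n,\theta}=\bar P(H_n)u_\theta$. On $H_n$, either $g_{n,\theta}$ is within a factor of two of $P^n_\theta(H_n)$, or both are at most $k2^{-n^2}$.

(b) Take a witness for $x$ and a cell $C_n$ of largest $\nu_n$-measure. Since $f_n\,d\bar P=\max_jg_{n,j}\,d\nu_n$, every limit exponent of $\bar P(C_n)$ lies in $[0,\min_jx_j]$. Also $u_\theta=g_{n,\theta}/\max_jg_{n,j}$ holds $\nu_n$-almost everywhere. So the exponent of $u_\theta$ tends to $x_\theta-\min_jx_j$ at some point of $C_n$, and hence uniformly on $C_n$.
\end{proof}

In particular, the most likely cells in state $\theta$ show that every profile has a point with $x_\theta=0$.

\begin{lemma}\label{lem:margin}
Let $P$ and $\tilde P$ have profiles $S$ and $sS$, with $S$ regular and $s>1$. Let $1\le W_n=e^{o(n)}$. Let $\zeta_n=e^{-Ln}$, or let $\zeta_n=0$ if both sequences are discrete. For large $n$, some garbling of $\tilde P^n$ with at most $(n^2+1)^k+k$ signals improves on $P^n$ with margin $W_n$ and floor $\zeta_n$.
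\end{lemma}

\begin{proof}
Put $N=(n^2+1)^k$ and $\rho=1/(nNW_n)$. Call a cell of $\tilde P^n$ \emph{$\theta$-heavy} if it has probability at least $\rho$ in state $\theta$. By Lemma~\ref{lem:cells}(a) and regularity, the exponents of $\theta$-heavy cells converge uniformly to $sd^\theta$. So for large $n$, no cell is heavy for two states.

Report the cell, except that a $\theta$-heavy cell is replaced by reservoir $\theta$ with probability $1-\rho$. Reservoir $\theta$ has exponent tending to $sd^\theta$, and probability at least $(1-\rho)(1-N\rho)\to1$ in state $\theta$. This proves (I0). Rare signals have probability at most $\rho$ in every state, and the same limit exponents as their cells.

If (I1) or (I2) failed infinitely often, we could pass to a subsequence of counterexamples with $\theta$ fixed and convergent exponents. It thus suffices to verify the conditions along further subsequences of any such sequence. A strict inequality between limit exponents gives the margin $W_n$. So does an infinite limit exponent on the smaller side: that quantity is eventually below $e^{-Ln}/W_n$, and is eventually zero in the discrete case.

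\emph{Condition (I1).} Let rare signals have limit exponent $sx$, with $x\in S$. If $x=\infty\one$, any cell works. If $x\ne\infty\one$ and all $x_j>0$, use the cells from Lemma~\ref{lem:cells}(b), since each $sx_j$ is infinite or exceeds $x_j$. If $x_\theta=0$, then $x=d^\theta$. Use the most likely cell $C$ of $P^n$ in state $\theta$, whose exponent tends to $d^\theta$. In state $\theta$ we have $W_n\rho\le1/N\le P^n_\theta(C)$. In each other state, $sd^\theta_j$ is infinite or exceeds $d^\theta_j$.

\emph{Condition (I2).} If $P^n_\theta(H)\le\zeta_n$, reservoir $\theta$ works by (I0). Otherwise the pieces have a limit exponent $x\in S$ with $x_\theta<\infty$. If $x_\theta=0$, then $x=d^\theta$ and reservoir $\theta$ again works. If $x_\theta>0$, take a small $\sigma>0$ and put
\[x'=(1-\sigma)x+(s-1+\sigma)d^\theta,\]
which lies in $sS$ by convexity. Then $x'_\theta<x_\theta$, and for $j\ne\theta$ the coordinate $x'_j$ is infinite or exceeds $x_j$. Lemma~\ref{lem:cells}(b) gives rare signals with limit exponent $x'-c\one$. They satisfy both inequalities in (I2).
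\end{proof}

If $P$ has profile $S$ and $m_n/n\to r$, then $(P^{m_n})$ has profile $rS$, directly from the definition. By Proposition~\ref{prop:mixing}, proved independently below, Lemma~\ref{lem:margin} therefore applies to $\tilde P^n=P^{\lceil sn\rceil}$. Take $\zeta_n=0$ for part (b) and $\zeta_n=e^{-Ln}$ for part (c), and let $W_n$ be a sufficiently large power of $n$. These choices do not involve $Q$. Lemmas~\ref{lem:simple} and~\ref{lem:simulate}, with $\tau=\max\{\zeta_n,\delta_0(P^n,Q)\}$, finish the proof. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

A signal consists of two independent bits. Both are fair, except that in state $j\in\{1,2\}$, bit $j$ equals one with probability $3/4$. In state $0$, the log-likelihood ratios $L_j=\log(p^n_0/p^n_j)$ are independent, identically distributed, and asymptotically normal on the scale $\sqrt n$. Choose $a>b$ with $P^n_0(L_j\ge a)\to1/8$ and $P^n_0(L_j\ge b)\to1/3$. Both grow linearly in $n$, and $a-b=O(\sqrt n)$. With $\rho=1/25$, let the signals of $Q_n$ have probability vectors
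\[
v^1=\rho(1,e^{-a},e^{-b}),\qquad v^2=\rho(1,e^{-b},e^{-a}),\qquad v^3=\one-v^1-v^2 .
\]

We first show that each $v\in\{v^1,v^2,v^1+v^2\}$ equals $(\int f\,dP^n_\theta)_\theta$ for some $0\le f\le1$. For $v^1$, let $H_0=\{L_1\ge a+n^{1/4},\,L_2\ge b+n^{1/4}\}$. For $v^2$ swap $a$ and $b$, and for $v^1+v^2$ use $b$ twice. Then $P^n_0(H_0)$ tends to $1/24$, $1/24$ or $1/9$, in each case more than $v_0$. Also $P^n_j(H_0)=o(v_j)$ for $j=1,2$.

For $j=1,2$, let $H_j$ be an event with probability tending to one in state $j$ and exponentially small in the other states. For $f=\sum_\theta c_\theta v_\theta1_{H_\theta}/P^n_\theta(H_\theta)$, the required equations read $(I+o(1))c=\one$, because $|\log(v_1/v_2)|=O(\sqrt n)$. So $c\to\one$, and $0\le f\le1$ for large $n$.

Thus $P^n$ can reproduce every deterministic rule under $Q_n$ that uses at most two actions. It remains to consider exclusion rules that name a different state at each signal. If the third signal names $j\ne0$, the loss is at least $\rho(w_0+w_j)$. Under $P^n$, a test of $0$ against $j$ loses only $o(1)(w_0+w_j)$. If the third signal names $0$, the loss is at least $(1-2\rho)w_0+\rho e^{-a}(w_1+w_2)$. Say $w_1\le w_2$. Under $P^n$, name $1$ on a randomized part of $\{L_1\ge a\}$ with probability $2\rho$ in state $0$, and name $0$ elsewhere. This loses at most $(1-2\rho)w_0+2\rho e^{-a}w_1$. Hence $\delta_0(P^n,Q_n)=0$.

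Suppose now that $P^m\succeq Q_n$ for $m=n+\lfloor c\sqrt n\rfloor$, and compute $L_j$ from all $m$ samples. In state $0$, the probability that the garbling outputs the first signal while $L_1<a-n^{1/4}$ is at most $e^{a-n^{1/4}}v^1_1=o(1)$. The same argument applies to $L_2$ and to the second signal. So the event
\[
\{L_1\ge a-n^{1/4},\,L_2\ge b-n^{1/4}\}\cup\{L_1\ge b-n^{1/4},\,L_2\ge a-n^{1/4}\}
\]
has probability at least $2/25-o(1)$ in state $0$. By the central limit theorem, its probability tends to $2/24-1/64+O(c)$. This is less than $2/25$ for small $c$, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:mixing}}

\emph{Existence and convexity.} Let $x$ and $x'$ be attained along subsequences, and let $t\in(0,1)$. We show that $x''=tx+(1-t)x'$ is attained along the whole sequence. The case $x=x'$ then gives existence. Let $J$ be the set of finite coordinates of $x''$, which we may assume is nonempty.

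Fix witnesses for $x$ and $x'$ at large lengths $m$ and $m'$. They show that a set of words of positive measure has positive density in every state of $J$. By \eqref{eq:mixing}, there is a set $F$ of letters with $\lambda(F)>0$ on which all $p^1_j$, $j\in J$, are bounded away from zero. Note also that $p_j^1\le k$ for all $j$.

For large $n$, concatenate $\lfloor tn/m\rfloor$ copies of the first witness and $\lfloor(1-t)n/m'\rfloor$ copies of the second. On each of the boundedly many remaining letters, use $1_F$ and $\lambda(\cdot\mid F)$. By \eqref{eq:mixing}, the resulting density $g$ differs from the product of the block densities by at most $(1/m+1/m')\log K+o(1)$ in exponent. Letting $m,m'\to\infty$ slowly with $n$ gives a witness for $x''$.

\emph{Formula \eqref{eq:support}.} Let $|\alpha|=1$ and $K_\alpha=K^{\|\alpha\|_1}$. A witness for an admissible $x$ gives $Z_n(\alpha)\ge\int\prod_jg_{n,j}^{\alpha_j}\,d\nu_n$, so $h_P(\alpha)\le\ip\alpha x$.

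For the converse, suppose first that $\alpha_\theta>0>\alpha_j$ and that the letters with $p^1_\theta>0=p^1_j$ have positive measure. Words made of these letters have probability at least $e^{-O(n)}$ in state $\theta$ and zero in state $j$. The same holds for some piece. Lemma~\ref{lem:cells}(a) gives $x\in S_P$ with $x_\theta<\infty=x_j$, so both sides of \eqref{eq:support} are $-\infty$.

Otherwise, we may assume that $Z_m(\alpha)>0$ for all $m$. Let $F_b$ be the set of words of length $m$ with $p^m_j\ge b$ for all $j\in\supp\alpha$. The part $I_b$ of the integral $Z_m(\alpha)$ over $F_b$ increases to $Z_m(\alpha)$ as $b\to0$. For $n=im$, the integral over $F_b^i$ is at least $(I_b/K_\alpha)^i$. Some piece $H\subseteq F_b^i$ carries at least a $(n^2+1)^{-k}$ share of it.

On $H$ we have $u_j\ge e^{-O(n)}$ for $j\in\supp\alpha$, so these coordinates avoid the bottom interval. The integral over $H$ is therefore within a constant factor of $\prod_jP^n_j(H)^{\alpha_j}$, and each of these probabilities is at least $e^{-O(n)}$. Lemma~\ref{lem:cells}(a) gives an admissible $x$ with $\ip\alpha x\le-\frac1m\log(I_b/K_\alpha)$. Let $b\to0$ and then $m\to\infty$.

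\emph{Regularity.} Each process is ergodic. Indeed, for an invariant event $V$, \eqref{eq:mixing} gives $P_\theta(U\cap V)\ge K^{-1}P_\theta(U)P_\theta(V)$ for all cylinders $U$, hence for all events $U$, including the complement of $V$.

Fix $j\ne\theta$ and put $L_m=\log(p^m_\theta/p^m_j)$. In state $\theta$, the process $L_m-2\log K$ is superadditive, and $L_1$ has an integrable negative part. By Kingman's subadditive ergodic theorem, $L_m/m$ converges almost surely to a constant $d\in(-\infty,\infty]$.

Let $x\in S_P$ have $x_\theta=0$. Fix a real $t\ne0$, and for large $m$ let $\alpha_\theta=1-t/m$ and $\alpha_j=t/m$, with other coordinates zero. By \eqref{eq:support} and the submultiplicativity of $K_\alpha Z_m(\alpha)$,
\begin{equation}\label{eq:tilt}
t\,x_j\ \ge\ m\,h_P(\alpha)\ \ge\ -\log\mathbb E_\theta e^{-tL_m/m}-\log K_\alpha .
\end{equation}
For $t>0$, the variables $e^{-tL_m/m}$ are bounded in $L^2$, by Jensen's inequality and $\mathbb E_\theta e^{-L_m}\le1$. Letting $m\to\infty$ gives $tx_j\ge td-\log K$. As $t$ is arbitrary, $x_j\ge d$.

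If $D(P^1_\theta\|P^1_j)=\infty$, then \eqref{eq:mixing} and the ergodic theorem give $d=\infty$, so $x_j=d$. Otherwise light tails and \eqref{eq:mixing} give $\mathbb E_\theta e^{t_0L_m}\le e^{O(m)}$ for some $t_0>0$. Then $e^{-tL_m/m}$ is bounded in $L^2$ for $t<0$ as well. Letting $m\to\infty$ and then $t\to-\infty$ in \eqref{eq:tilt} gives $x_j\le d$. So $x$ is unique.

Finally, distinct ergodic laws are mutually singular. For $\alpha_\theta=\alpha_j=1/2$, it follows that $Z_m(\alpha)\to0$. Hence $KZ_m(\alpha)<1$ for some $m$, and $x_j\ge2h_P(\alpha)>0$. \qed

\subsection{Proof of Theorem~\ref{thm:profile}}

\begin{lemma}\label{lem:cover}
Let $P$ and $Q$ have profiles, and put $\tau_n=e^{-nE}$.
\begin{enumerate}
\item[(a)] Suppose that $S_P$ covers $S_Q$ at level $E$, and that either $E<\infty$ or both sequences are discrete. Then $P^n$ $(e^{o(n)},\tau_n)$-matches $Q^n$ for large $n$.
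\item[(b)] If $E<\infty$ and $P^n$ $(e^{o(n)},\tau_n)$-matches $Q^n$ along a subsequence, then $S_P$ covers $S_Q$ at level $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to show that $M=e^{\eta n}$ works for each $\eta>0$ and large $n$. As before, we may argue along subsequences with convergent exponents.

For (M1), let cells have limit exponent $x\in S_P$. Take $y$ from (A), and $\nu_n$ from a witness for $y$. If $x_j<E$, then $y_j\le x_j$, so $Q^n_j\ge e^{-n(x_j+o(1))}\nu_n$. If $x_j\ge E$, then $P^n_j(C)\le e^{o(n)}\tau_n$, by discreteness when $E=\infty$.

For (M2), replace $G$ by its intersection with a cell of $Q^n$ that maximizes the probability in state $\theta$. This costs a polynomial factor in $M$, so we may assume that $G$ is a piece, with limit exponent $y\in S_Q$. If $y_\theta\ge E$, then $E<\infty$, and the most likely cell of $P^n$ in state $\theta$ works. Otherwise take $x$ from (B) and the cells from Lemma~\ref{lem:cells}(b). Their limit exponent in state $\theta$ is at most $y_\theta$. The ratio $P^n_j(H)/P^n_\theta(H)$ has limit exponent $x_j-x_\theta\ge(y_j\wedge E)-y_\theta$. If the right side is infinite, the ratio is eventually zero by discreteness.

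(b) Let $x\in S_P$, where we may assume that $x\ne\infty\one$. Apply (M1) to the cells $C_n$ from Lemma~\ref{lem:cells}(b), and evaluate it on a cell $G_n$ of $Q^n$ with largest $\nu$-measure. This gives $P^n_j(C_n)\le e^{o(n)}(Q^n_j(G_n)+\tau_n)$. Any limit exponent $y$ of $G_n$ therefore satisfies $y\wedge E\le x$, which is (A).

Now let $y\in S_Q$. If $y_\theta\ge E$, adding $E\one$ to a point of $S_P$ with zero $\theta$-coordinate gives (B). Otherwise apply (M2) to cells of $Q^n$ with limit exponent $y-c\one$. The resulting pieces have a limit exponent $x\in S_P$ with $x_\theta\le y_\theta$ and
\[x_j-x_\theta\ge\big((y_j-c)\wedge E\big)-(y_\theta-c)\ge(y_j\wedge E)-y_\theta .\]
So $x+(y_\theta-x_\theta)\one$ satisfies (B).
\end{proof}

Suppose that $\delta(P^{m_n},Q^n)\le e^{-nE}$ infinitely often, with $0<E<\infty$. Since $\delta_0\le\delta$, Lemmas~\ref{lem:simple} and~\ref{lem:cover}(b) show that $rS_P$ covers $S_Q$ at level $E$. This proves the upper bound.

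Conversely, let $r'<r$, and suppose that $r'S_P$ covers $S_Q$ at a finite level $E$. By Lemma~\ref{lem:cover}(a), $P^{\lceil r'n\rceil}$ $(e^{o(n)},e^{-nE})$-matches $Q^n$. Lemma~\ref{lem:margin}, with $s=r/r'$ and $L=E$, and Lemma~\ref{lem:simulate} give $\delta(P^{m_n},Q^n)\le e^{-nE}$ for large $n$. This proves the lower bound.

If $E(r')=\infty$, compactness of the profiles lets us pass to the limit in (A) and (B), so covering holds at level $\infty$. For discrete data, the same three lemmas with $\tau=\zeta=0$ give $P^{m_n}\succeq Q^n$. \qed

\subsection{Proofs of Theorem~\ref{thm:formula} and Corollary~\ref{cor:exact}}

We use only convexity of the profiles and \eqref{eq:support}, so by rescaling we may take $r=1$. We need the following instance of Lagrange duality. Let $U\subseteq\R^J$ be convex, with $\max_jz_j\ge0$ on $U$. If $\ip\alpha z<\beta$ for some $z\in U$, then
\begin{equation}\label{eq:lagrange}
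\inf\Big\{\max_{j\in J}z_j:\ z\in U,\ \ip\alpha z<\beta\Big\}=\sup_{t\ge0,\ \gamma\in\Delta(J)}\Big[\inf_{z\in U}\ip{\gamma+t\alpha}z-t\beta\Big]<\infty.
\end{equation}
Indeed, the program that minimizes $E$ subject to $z_j\le E$ and $\ip\alpha z\le\beta$ satisfies Slater's condition, and strictly feasible points approach its value. If $\beta=\infty$, the last constraint is absent and only $t=0$ contributes.

\emph{Condition (A).} For nonempty $J\subseteq\Theta$, let $U_J(Q)$ be the set of $z\in\R^J$ that lie above the restriction of some $y\in S_Q$. It is closed, convex, upward closed and contained in $\R_+^J$. Condition (A) fails at $x$ exactly when $J=\{j:x_j<E\}$ is nonempty and $x_J\notin U_J(Q)$. A vector that strictly separates $x_J$ from $U_J(Q)$ can be taken nonnegative, and then strictly positive by a small perturbation. By \eqref{eq:support}, (A) thus fails exactly when some $\alpha\in\cA_+$ and $x\in S_P$ satisfy
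\[\ip\alpha x<h_Q(\alpha)\qquad\text{and}\qquad\max_{j\in\supp\alpha}x_j<E.\]

The first inequality is feasible exactly when $h_P(\alpha)<h_Q(\alpha)$. For such $\alpha$, apply \eqref{eq:lagrange} with $J=\supp\alpha$, $U=U_J(P)$ and $\beta=h_Q(\alpha)$. The inner infimum is at least $h_P(\gamma+t\alpha)$, with equality when $\gamma$ has support $J$. By concavity, such $\gamma$ suffice for the supremum. Hence (A) holds for $E<E_+(1)$ and fails for $E>E_+(1)$.

\emph{Condition (B).} Let
\[V_\theta(P)=\{z\in\R^k:\ z\le x\text{ and }z_\theta=x_\theta\text{ for some }x\in S_P\}.\]
This set is nonempty, closed and convex. Condition (B) says that it contains $y\wedge E$ for every $y\in S_Q$. It is unbounded in the direction $\one$ and in the negative direction of each coordinate $j\ne\theta$. So a separating vector has $|\alpha|\ge0$ and $\alpha_j\le0$ for $j\ne\theta$. Since $z_\theta\ge0$ on $V_\theta(P)$, a small increase in $\alpha_\theta$ preserves strict separation, and we may take $\alpha\in\cA_\theta$. By \eqref{eq:support}, (B) fails for $\theta$ exactly when $\ip\alpha{y\wedge E}<h_P(\alpha)$ for some $y\in S_Q$ and $\alpha\in\cA_\theta$.

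As $h_P(\alpha)\le0$, this inequality forces $y_\theta<E$, and hence $y\wedge E\in V_\theta(Q)$. Conversely, suppose that $z\in V_\theta(Q)$ has $z_j\le E$ on $\supp\alpha$. The corresponding $y\in S_Q$ then has $\ip\alpha{y\wedge E}\le\ip\alpha z$. So (B) fails for $\theta$ exactly when some $\alpha\in\cA_\theta$ and $z\in V_\theta(Q)$ satisfy
\[\ip\alpha z<h_P(\alpha)\qquad\text{and}\qquad\max_{j\in\supp\alpha}z_j\le E.\]
The first inequality is feasible exactly when $h_Q(\alpha)<h_P(\alpha)$. Apply \eqref{eq:lagrange} to the projection of $V_\theta(Q)$ on $\supp\alpha$. The inner infimum is $h_Q(\gamma+t\alpha)$ if $\gamma+t\alpha\in\cA_\theta$, and $-\infty$ otherwise. The threshold is therefore $E_\theta(1)$, which proves the theorem.

By the finiteness in \eqref{eq:lagrange}, $E(r)=\infty$ exactly when all the infima in Theorem~\ref{thm:formula} are over empty sets. This means that $r|h_P|\ge|h_Q|$ on all the cones. Mixing data on finite alphabets are discrete and light-tailed, so the corollary follows from Theorem~\ref{thm:profile}. \qed

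\subsection{Proof of Proposition~\ref{prop:binary}}

Let $\Pi^*$ be the distribution with the given mean on the three schemes $(1,1)$, $(1,0)$ and $(0,1)$. Its aware experiment Blackwell dominates that of every no-fake-data $\Pi$ with the same mean \citep[Theorem~5.1 and Lemma~7.1]{ILMTX}. So $\Pi^*$ attains the supremum.

Under $\Pi^*$, $A^n$ is equivalent to learning nothing with probability $e^{-cn}$, where $c=-\log(1-\varepsilon)$, and learning the state otherwise. Its profile consists of the points $(c+u,c+u)$, $(u,\infty)$ and $(\infty,u)$, for $u\in[0,\infty]$.

Hence (A) fails exactly when some $x\in rS_B$ has $\max_\theta x_\theta<E$ and $\min_\theta x_\theta<c$. By \eqref{eq:types}, its threshold is the stated minimum; strict and weak constraints give the same value by convexity of $D$. Condition (B) holds for $E\le r\min_\theta D(B^1_\theta\|B^1_{1-\theta})$. This bound is no smaller than the stated minimum, since $\mu=B^1_\theta$ is feasible.

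Finally, $E(r)/r$ is the smaller of two finite convex functions of $c/r>0$. So $E$ is continuous, and Theorem~\ref{thm:profile} gives the limit at every $r$. \qed

\subsection{Proof of Proposition~\ref{prop:persistent}}

Let $\alpha=(1/2,1/2)$. Both sources have Hellinger affinity $(1+\sqrt3)/\sqrt8$, so
\[h_A(\alpha)=-\log\big((1+\sqrt3)/\sqrt8\big)>1/30.\]
In each state, one of the sources emits fair coin flips. Thus every blind word of length $n$ has probability at least $\frac12(1-\sigma)^{n-1}2^{-n}$ in both states, and $h_B(\alpha)\le|\log(1-\sigma)|$. This gives the lower bound on $r^*$.

For finiteness, it suffices with two states to compare R\'enyi divergence rates of order at least $1/2$, in both directions. Those of $A$ are at most $\log2$. Those of $B$ are at least $2h_B(\alpha)$, because R\'enyi divergence increases with its order. The blind data are identifying, so $h_B(\alpha)>0$, as in the proof of Proposition~\ref{prop:mixing}. \qed

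\end{document}
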